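# The Enriques criterion for K3 surfaces, without Torelli theorems or lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang proved that a K3 surface in odd characteristic covers an Enriques surface if and only if its Néron–Severi lattice contains $U(2)\oplus E_8(2)$ primitively, with no root in the orthogonal complement. We give a short direct proof, valid in every characteristic other than 2. The Enriques involution is built from covering involutions of double covers of ruled surfaces, by means of one identity in $O(U\oplus E_8)$. We also include a direct proof of the companion criterion for Kummer surfaces.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic different from 2, and let $X$ be a projective K3 surface over $k$. Put $\Gamma=U\oplus E_8$, where $U$ is the hyperbolic plane and $E_8$ is negative definite. Write $\Gamma(2)$ for $\Gamma$ with its form doubled. A *root* is a vector of square $-2$.

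**Theorem A.** *The surface $X$ has a fixed-point-free involution if and only if $NS(X)$ contains a primitive sublattice $M\cong\Gamma(2)$ whose orthogonal complement contains no root.*

### Previous proofs

Over $\mathbb C$, Theorem A is deduced from the global Torelli theorem; see Namikawa [Na, Theorem 1.14] and Keum [Ke, Theorem 1]. In odd characteristic it is the main theorem of Jang [J2, Theorem 2.5], whose proof has two cases.

- If $X$ has finite height, one lifts $X$ with all of $NS(X)$ to characteristic zero, following Nygaard–Ogus and Lieblich–Maulik. One then applies the complex theorem and specializes the involution by Matsusaka–Mumford.
- If $X$ has infinite height, one uses the theorem that its Picard number is 22, and then Ogus's crystalline Torelli theorem [J1, Theorem 4.1]. For $p=3$ that Torelli theorem relies on work of Bragg and Lieblich; see the introduction of [Be].

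I know of no simpler proof in the literature. One could merge the two cases by lifting only $M$, as in [LO, Appendix A]. That would still require deformation theory, the complex Torelli theorem and specialization.

### What is new

We construct the involution on $X$ itself. The construction uses no Torelli theorem, lifting, crystalline cohomology or case distinction. In particular, it proves the complex theorem instead of assuming it.

The idea is as follows. We want an automorphism acting on cohomology as $+1$ on $M$ and $-1$ on $M^\perp$. With $U(2)$ in place of $M$, a double cover supplies one, up to the Weyl group (Lemma 2). The isometry attached to $M$ is a product of those attached to copies of $U(2)$ in $M$ (Lemma 1).

The new ingredients are Lemma 1 and its use to produce the Enriques involution. Double covers modulo the Weyl group were used as a substitute for Torelli by Brandhorst, Martin and Schnieders [BMS], in their proof of the cone conjecture on a *given* Enriques surface. Lemma 2 is the K3 analogue of their key proposition. The action of a covering involution on contracted curves is known from Shimada [Sh] and [BMS]; we derive it from a single cycle identity. The final check that there is no fixed curve follows [Na] and [J1].

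Section 6 proves the other lattice criterion of Jang's paper, [J2, Theorem 2.6]. The further applications in [J2], namely that Kummer surfaces cover Enriques surfaces and the classification in Picard number 20, are not treated here.

## 2. Standard facts

Let $\omega$ be a nonzero regular 2-form on $X$. Let $H=H^2_{\text{ét}}(X,\mathbb Q_2(1))$. This is a 22-dimensional quadratic space containing $NS(X)\otimes\mathbb Q_2$.

A root $r$ defines a reflection $s_r(x)=x+(x\cdot r)r$. The reflections in the roots of $NS(X)$ generate the Weyl group $W\subset O(H)$. Every isometry of $H$ preserving $NS(X)$ normalizes $W$.

Besides basic surface theory, we use the following facts.

**(F1) Chambers** [Hu, Ch. 8, §§1–2]. The hyperplanes orthogonal to roots are locally finite in the positive cone. The group $W$ permutes the resulting chambers simply transitively, and one chamber is the ample cone.

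Consequently, if a sublattice $K\subset NS(X)$ contains a vector of positive square, then it contains one, $h$, that is orthogonal only to the roots in $K^\perp$. Some element of $\pm W$ makes $h$ nef, and ample if $K^\perp$ has no root.

**(F2) Linear systems** [SD], [Hu, Ch. 2, §3]. A primitive nef class of square 0 is the fibre class of a morphism $X\to\mathbb P^1$ whose generic fibre is geometrically integral of arithmetic genus one. (We do not need this fibre to be smooth.) A nef class $L$ with $L^2>0$ is globally generated unless there is a nef class $E$ with $E^2=0$ and $E\cdot L=1$.

**(F3) Finiteness** [Hu, Ch. 5, §3]. An automorphism of $X$ fixing an ample class has finite order.

**(F4) Fixed points.** Since $\operatorname{char}k\ne2$, an involution $j$ is linear in suitable formal coordinates at each fixed point. Suppose $dj=-1$ at every fixed point. Then the étale and coherent Lefschetz formulas [SGA5, Exp. III] show that the number $n$ of fixed points satisfies
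$$n=2+\operatorname{tr}(j^*|H),\qquad \frac n4=1+\operatorname{tr}\big(j^*|H^2(X,\mathcal O_X)\big)\ \text{ in }k.$$

**(F5) Root lattices** [CS, Ch. 4]. An isometry of an irreducible ADE lattice $R$ that acts trivially on $R^\vee/R$ lies in the Weyl group of $R$.

## 3. An identity in $O(\Gamma)$

For a sublattice $P\cong U$ of $\Gamma$, let $\rho_P\in O(\Gamma)$ be $-1$ on $P$ and $+1$ on $P^\perp$.

**Lemma 1.** *The isometry $-1$ of $\Gamma$ is a product of an odd number of the $\rho_P$.*

*Proof.* The products of an even number of the $\rho_P$ form a normal subgroup $N$ of $O(\Gamma)$. Put $z=1_U\oplus(-1_{E_8})$. Since $-1=\rho_Uz$, it suffices to show that $z\in N$.

For a nonzero isotropic $e\in\Gamma$ and $v\in e^\perp$, consider the Eichler transvection
$$T(e,v)x=x+(x\cdot e)v-(x\cdot v)e-\tfrac12v^2(x\cdot e)e.$$
Direct substitution gives
$$T(e,v)T(e,v')=T(e,v+v'),\qquad T(e,e)=1,\qquad T(ne,v)=T(e,nv),$$
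and also $s_{r+e}s_r=T(e,r)$ for every root $r\perp e$.

We claim that
$$T(e,2v)\in N.\tag{1}$$
We may assume that $e$ is primitive. As $\Gamma$ is even and unimodular, $e$ lies in some $P\cong U$. After changing $v$ by a multiple of $e$, we have $v\in P^\perp$. Then $T=T(e,v)$ satisfies $\rho_PT\rho_P=T(-e,v)=T^{-1}$. Hence $T^2=T\rho_PT^{-1}\rho_P=\rho_{T(P)}\rho_P$, which proves (1).

Now take orthogonal vectors $\varepsilon_1,\dots,\varepsilon_8$ of square $-1$. Realize $E_8$ as the lattice generated by the vectors $\varepsilon_i\pm\varepsilon_j$ and $d=\frac12(-\varepsilon_1+\varepsilon_2+\dots+\varepsilon_8)$. The eight roots
$$a_i=\varepsilon_{2i-1}-\varepsilon_{2i},\qquad b_i=\varepsilon_{2i-1}+\varepsilon_{2i}\qquad(1\le i\le4)$$
are mutually orthogonal, so $z=\prod_i s_{b_i}s_{a_i}$.

Choose $u\in U$ with $u^2=2$, and define vectors of $\Gamma$ by
$$e=2u+\sum_i b_i,\qquad e_i=u+d+\varepsilon_1-\varepsilon_{2i},\qquad v=-u-\varepsilon_2-\varepsilon_4-\varepsilon_6-\varepsilon_8.$$
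They satisfy
$$e^2=e_i^2=e\cdot a_i=e_i\cdot b_i=e\cdot v=0,\qquad a_i+e=b_i+2e_i,\qquad \sum_i a_i=e+2v.$$
By (1), we have $s_{a_i+e}s_{b_i}=s_{b_i+2e_i}s_{b_i}=T(e_i,2b_i)\in N$. Therefore, modulo $N$,
$$z\equiv\prod_i s_{a_i+e}s_{a_i}=\prod_iT(e,a_i)=T(e,e+2v)=T(e,2v)\equiv1.\qquad\square$$

The proof uses (1) five times and $\rho_U$ once, so eleven factors suffice.

## 4. Double covers

**Lemma 2.** *Let $e,f\in NS(X)$ satisfy $e^2=f^2=0$ and $e\cdot f=2$, with $e$ primitive. Let $\sigma\in O(H)$ be $+1$ on the span of $e,f$ and $-1$ on its orthogonal complement. Then $X$ has an involution $\tau$ with $\tau^*\omega=-\omega$ and $\sigma\in W\tau^*$.*

*Proof.* We have $\sigma(x)=-x+(x\cdot e)f+(x\cdot f)e$. So $\sigma$ preserves $NS(X)$ and normalizes $W$. Moving the pair $(e,f)$ by an element of $\pm W$ therefore leaves the coset $W\sigma$ unchanged.

**Step 1: the double cover.** After a sign change, $e$ and $f$ lie in the closed positive cone. By Riemann–Roch, they and all their $W$-translates are effective. Fix an ample class $h$, and choose the pair in its $W$-orbit so that $(h\cdot e,\,h\cdot f)$ is lexicographically minimal.

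An irreducible curve meeting an effective class negatively is a $(-2)$-curve, and reflection in it lowers the degree of that class. Minimality thus shows that $e$ is nef, and that each of the finitely many irreducible curves $C$ with $f\cdot C<0$ has $e\cdot C>0$. So we can choose $n\ge2$ such that $L=f+ne$ and $L-2e$ are both nef. Note that $L^2=4n>0$.

Suppose $E$ is nef with $E^2=0$ and $E\cdot L=1$. From $1=E\cdot(L-2e)+2E\cdot e$ we get $E\cdot e=0$. By the Hodge index theorem and the primitivity of $e$, the class $E$ is an integer multiple of $e$. Then $E\cdot L$ is even, a contradiction. By (F2), $L$ is globally generated.

Let $\pi:X\to\mathbb P^1$ be the fibration with fibre class $e$. As $L$ has degree 2 on the generic fibre, $\pi_*L$ is locally free of rank 2. The surjection $\pi^*\pi_*L\to L$ defines a morphism
$$\varphi:X\to S=\mathbb P(\pi_*L)$$
to a smooth rational ruled surface. It pulls back a fibre to $e$ and $\mathcal O_S(1)$ to $L$. Hence $\varphi$ has degree $L\cdot e=2$, and the image of $\varphi^*$ in $H$ is the span of $e$ and $f$. By the projection formula, $\varphi^*\varphi_*$ is $2$ on this span and $0$ on its complement. That is,
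$$\varphi^*\varphi_*=1+\sigma.\tag{2}$$

The map $\varphi$ is separable because $\operatorname{char}k\ne2$. Its covering involution $\tau$ is an automorphism, as is every birational self-map of a K3 surface. The trace of $\omega$ is a regular 2-form on $S$, hence zero. Thus $\tau^*\omega=-\omega$.

**Step 2: the action of $\tau$.** Let $X\to\bar X\to S$ be the Stein factorization, so that $S=\bar X/\tau$. If a point of $S$ has two preimages in $\bar X$, then $\bar X$ is étale over $S$, hence smooth, at both. The map $X\to\bar X$ is an isomorphism over smooth points, since $X$ has no $(-1)$-curve. So each fibre of $\varphi$ is either a $\tau$-orbit or a connected curve.

The components of a one-dimensional fibre $\varphi^{-1}(s)$ have negative definite intersection matrix. They are therefore $(-2)$-curves spanning an irreducible ADE lattice $R_s$. The lattices $R_s$ are mutually orthogonal.

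As a set, $X\times_SX$ is thus the union of the diagonal, the graph of $\tau$, and the surfaces $C\times D$, where $C$ and $D$ are irreducible curves in a common fibre. The class $(\varphi\times\varphi)^*[\Delta_S]$ is an integer combination of these surfaces. The first two have coefficient 1, because $\varphi$ is generically étale. This correspondence acts on $H$ as $\varphi^*\varphi_*$, so
$$\varphi^*\varphi_*x=x+\tau^*x+\sum_{C,D}n_{CD}\,(x\cdot C)\,D,\qquad n_{CD}\in\mathbb Z.$$
Substituting (2) and replacing $x$ by $\tau^*x$ gives
$$\sigma\tau^*x=x+\sum_{C,D}n_{CD}\,\big(x\cdot\tau(C)\big)\,D.$$

In each term, $\tau(C)$ and $D$ lie in the same $R_s$. Hence the isometry $\sigma\tau^*$ is the identity on $(\bigoplus_sR_s)^\perp$, preserves each $R_s$, and acts trivially on each $R_s^\vee/R_s$. By (F5) it lies in $W$. $\square$

## 5. Proof of Theorem A

### The lattice condition is sufficient

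By (F1), after moving $M$ by an element of $\pm W$, we may assume that $M$ contains an ample class $h$. Let $\iota\in O(H)$ be $+1$ on $M$ and $-1$ on its orthogonal complement in $H$.

**Step 1: $\iota$ is induced by an automorphism.** Identify $O(\Gamma)$ with $O(M)$, and extend its elements to $H$ by the identity on $M^\perp$. Then $-1_\Gamma$ extends to $-\iota$. Likewise $\rho_P$ extends to $-\sigma_P$, where $\sigma_P$ is the isometry of Lemma 2 for the sublattice $P(2)\subset M$. That lemma applies because $M$ is primitive in $NS(X)$.

The number $m$ of factors in Lemma 1 is odd, so the signs cancel and
$$\iota=\sigma_{P_1}\cdots\sigma_{P_m}.$$
By Lemma 2, $\sigma_{P_i}\in W\tau_i^*$ for involutions $\tau_i$ with $\tau_i^*\omega=-\omega$. Put $g=\tau_m\circ\dots\circ\tau_1$. Then $g^*\omega=-\omega$, and $\iota=wg^*$ for some $w\in W$. Now $w(g^*h)=\iota(h)=h$, and both $h$ and $g^*h$ are ample. So $w=1$ by (F1), and
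$$g^*=\iota,\qquad g^*\omega=-\omega.\tag{3}$$

**Step 2: we may take $g$ to be an involution.** By (F3), $g$ has finite order. Odd powers of $g$ also satisfy (3), so we may assume that its order is $2^t$ with $t\ge1$.

Suppose $t\ge2$. Then the involution $j=g^{2^{t-1}}$ acts trivially on $H$ and on $\omega$, hence also on $H^2(X,\mathcal O_X)$. At a fixed point, $dj$ has order 2 and determinant 1, so $dj=-1$. Now (F4) gives $n=24$, and $n/4=2$ in $k$. This says that $6=2$ in $k$, which is false. Hence $g^2=1$.

**Step 3: $g$ has no fixed point.** Let $q:X\to Y=X/g$ be the quotient. At a fixed point, $dg$ has eigenvalues $1$ and $-1$, by (3). So the fixed locus $F$ is a smooth divisor, $Y$ is smooth, and $q^*K_Y=-F$.

Suppose $F\neq0$. Then $H^0(Y,2K_Y)=0$. Also $H^1(Y,\mathcal O_Y)=0$, since $\mathcal O_Y$ is a direct summand of $q_*\mathcal O_X$. By Castelnuovo's criterion, which holds in every characteristic [Ba], $Y$ is rational.

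As $M$ is primitive, (3) gives $NS(X)^g=M$. Therefore
$$2M=q^*q_*M\subset q^*NS(Y)\subset M.$$
In particular $Y$ has Picard number 10. A rational surface of Picard number greater than 2 contains a $(-1)$-curve. Its pullback is a vector of square $-2$ in $M$. But every square in $\Gamma(2)$ is divisible by 4. This contradiction shows that $g$ has no fixed point.

### The lattice condition is necessary

This is the usual argument. If $g$ is a fixed-point-free involution, then $Y=X/g$ is an Enriques surface, so $\operatorname{Num}(Y)\cong\Gamma$ [CD].

Every $g$-invariant line bundle on $X$ can be linearized, because $k$ is algebraically closed. It then descends along the étale quotient map $q$. Hence $M=q^*\operatorname{Num}(Y)\cong\Gamma(2)$ equals $NS(X)^g$, which is primitive.

Finally, $M$ contains an ample class. No root $r$ is orthogonal to an ample class, since $r$ or $-r$ is effective by Riemann–Roch. This completes the proof of Theorem A. $\square$

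## 6. The Kummer criterion

This section is independent of Sections 3–5. It adapts Nikulin's classical geometric argument [Ni]; see also [Ma, §4.2] for recovering the abelian surface in positive characteristic. We include it to show that Jang's second criterion also needs neither lifting nor a separate supersingular case.

Let $a_v$, for $v\in\mathbb F_2^4$, be sixteen orthogonal roots. The *Kummer lattice* $J$ is generated by the $a_v$ and the vectors $\frac12\sum_{\lambda(v)=1}a_v$, where $\lambda$ runs over the 32 affine functions $\mathbb F_2^4\to\mathbb F_2$. A nonzero $\lambda$ takes the value 1 at least eight times, so the only roots of $J$ are the $\pm a_v$.

**Theorem B** ([Ni], [J2, Theorem 2.6]). *The surface $X$ is a Kummer surface if and only if $J$ embeds primitively in $NS(X)$.*

*Proof.* Suppose $J\subset NS(X)$ is primitive. Applying (F1) to $J^\perp$, we may assume that there is a nef class $h$ with $h^2>0$ whose orthogonal roots are exactly the $\pm a_v$. Changing signs of the $a_v$ preserves $J$, so we may take them all effective.

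Each component of an effective divisor of class $a_v$ is orthogonal to $h$. It is therefore a $(-2)$-curve, of class $a_w$ for some $w$. By linear independence, the $a_v$ are the classes of sixteen disjoint $(-2)$-curves $C_v$. Their sum is $2L$, with $L\in J$ and $L^2=-8$.

Let $Z\to X$ be the double cover branched along $\sum C_v$. Then $\chi(\mathcal O_Z)=2+\chi(-L)=0$. The ramification divisor is a canonical divisor of $Z$, and consists of sixteen disjoint $(-1)$-curves. Contracting them gives a surface $A$ with
$$K_A=0,\qquad\chi(\mathcal O_A)=0,\qquad b_2(A)\ge22-16=6.$$
A minimal surface of Kodaira dimension 0 with $\chi(\mathcal O)=0$ is abelian or has $b_2=2$ [BM]. So $A$ is abelian.

The covering involution induces an involution $i$ of $A$ with exactly sixteen fixed points. Take one as the origin. Then $i-1$ is an isogeny and $(i+1)(i-1)=0$, so $i=-1$. Thus $X=\operatorname{Km}(A)$.

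Conversely, let $X=\operatorname{Km}(A)$, with exceptional curves $C_v$ for $v\in A[2]$. Call $I\subset A[2]$ *even* if $\sum_{v\in I}C_v\in2NS(X)$. The saturation of $\bigoplus\mathbb ZC_v$ lies in its dual $\bigoplus\frac12\mathbb ZC_v$. It therefore suffices to show that the even sets are exactly the sets $\{\lambda=1\}$ with $\lambda$ affine.

The even sets are the branch sets on $X$ of the étale double covers of
$$X^\circ=X\setminus\bigcup C_v=(A\setminus A[2])/\pm1.$$
By purity, $H^1(A\setminus A[2],\mathbb Z/2)=H^1(A,\mathbb Z/2)$ has order 16. Pullback from $H^1(X^\circ,\mathbb Z/2)$ to this group has kernel of order 2. So there are at most 32 even sets.

On the other hand, the composite $A\xrightarrow{2}A\to A/\pm1$ is Galois with group
$$G=\{x\mapsto v\pm x: v\in A[2]\}\cong A[2]\times\mathbb Z/2.$$
The inertia group along $C_v$ is generated by $x\mapsto v-x$. For each affine $\lambda$, there is a character $G\to\mathbb F_2$ taking the value $\lambda(v)$ on this element for every $v$. The associated double cover has branch set $\{\lambda=1\}$. These 32 sets are therefore all the even sets. $\square$

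## References

- **[Ba]** L. Bădescu, *Algebraic Surfaces*, Springer, 2001.
- **[Be]** K. Behrens, *On the number of Enriques quotients for supersingular K3 surfaces*, arXiv:2003.02132.
- **[BM]** E. Bombieri, D. Mumford, *Enriques' classification of surfaces in char. p, II*, in Complex Analysis and Algebraic Geometry, 1977, 23–42.
- **[BMS]** S. Brandhorst, G. Martin, T. Schnieders, *The cone conjecture for Enriques surfaces in any characteristic*, arXiv:2604.05827.
- **[CD]** F. Cossec, I. Dolgachev, *Enriques Surfaces I*, Birkhäuser, 1989.
- **[CS]** J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
- **[Hu]** D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.
- **[J1]** J. Jang, *An Enriques involution of a supersingular K3 surface over odd characteristic*, IMRN 2014, 3158–3175; arXiv:1301.1118.
- **[J2]** J. Jang, *Néron–Severi group preserving lifting of K3 surfaces and applications*, arXiv:1306.1596.
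- **[Ke]** J. Keum, *Every algebraic Kummer surface is the K3-cover of an Enriques surface*, Nagoya Math. J. 118 (1990), 99–110.
- **[LO]** M. Lieblich, M. Olsson, *Fourier–Mukai partners of K3 surfaces in positive characteristic*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 1001–1033.
- **[Ma]** Y. Matsumoto, *Inseparable Kummer surfaces*, arXiv:2403.02770.
- **[Na]** Y. Namikawa, *Periods of Enriques surfaces*, Math. Ann. 270 (1985), 201–222.
- **[Ni]** V. V. Nikulin, *On Kummer surfaces*, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 278–293.
- **[SD]** B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974), 602–639.
- **[SGA5]** A. Grothendieck et al., *Cohomologie ℓ-adique et fonctions L*, Lecture Notes in Math. 589, Springer, 1977.
- **[Sh]** I. Shimada, *Automorphisms of supersingular K3 surfaces and Salem polynomials*, Exp. Math. 25 (2016), 389–398.
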